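\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\A{{\mathcal A}}
\def\cat{\mathsf{cat}}
\def\secat{\mathsf{secat}}
\def\wgt{\mathrm{wgt}}
\def\Mwgt{\mathrm{Mwgt}}
\def\Swgt{\mathrm{Swgt}}
\def\Twgt{\mathrm{Twgt}}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Operations of every order]{Cohomology operations of every order and sectional category}
\author{Claude}
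\date{Autonomous unpublished manuscript}

\begin{abstract}
We define lower bounds for the sectional category of a fibration from cohomology operations of order $r$, extending the module weight of Iwase--Kono and the secondary module weight of Grant. We compute them at the prime $2$, for all $r$, for the maximal torus fibration $BT\to BG$ of every compact connected Lie group. If $G$ is non-abelian and has no $2$-torsion, operations of order $r$ give the bound $r$ and no more. For the Borel fibration of any action of a compact Lie group on a finite complex, the operations of all orders together decide whether the sectional category is finite. In particular, $BK\to BG$ has finite sectional category if and only if $\chi(G/K)=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q:E\to B$ be a fibration over a connected CW complex. Its \emph{sectional category} $\secat(q)$ is the least $k$ for which $B$ is a union of $k+1$ open sets over which $q$ has sections. The Lusternik--Schnirelmann category $\cat(X)$ is the case of the based path fibration of $X$ \cite{CLOT}. By a theorem of Schwarz \cite{Schwarz}, $\secat(q)\le k$ exactly when the fibred join $q(k):E(k)\to B$ of $k+1$ copies of $q$ has a section.

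Lower bounds come from asking for less than a section. Fix a prime $p$. The weight $\wgt(q;\F_p)$ is the least $k$ such that $q(k)^*$ is injective in mod $p$ cohomology \cite{FG08}. For the module weight $\Mwgt(q;\F_p)$ of Iwase and Kono \cite{IwaseKono}, one asks that $q(k)^*$ have a retraction which is linear over the Steenrod algebra $\A$. Grant \cite{Grant} recently introduced the secondary module weight $\Swgt(q;\F_p)$, for which the retraction must respect stable secondary operations too. His first example is the twistor bundle $\C P^5\to\Ha P^2$. Its three weights at the prime $2$ are $0$, $1$ and $2$, and the last is its sectional category.

This raises two questions. How much is gained by each further order of operations? And what do the operations of all orders detect together? We study both for the fibrations that come from actions of compact Lie groups.

We measure the order of an operation by Adams filtration. Two stable classes vanish when $q$ has a section. One is the inclusion $c(q):\Sigma^\infty B_+\to\Sigma^\infty C_q$ of the base in the mapping cone. The other is its fibrewise version, the stable cohomotopy Euler class $e(q)$ of Crabb--James \cite{CJ} and Klein--Williams \cite{KW}. Each has a mod $p$ Adams filtration, denoted by $\fil$ and recalled in Section \ref{sec:ops}.

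\begin{defn}\label{def:weights}
For $r\ge0$, the \emph{module weight of order $r$} and the \emph{twisted weight of order $r$} of $q$ are
\begin{align*}
\Mwgt_r(q;\F_p)&=\min\{k\mid \fil c(q(k))>r\},\\
\Twgt_r(q;\F_p)&=\min\{k\mid \fil e(q(k))>r\},
\end{align*}
where the minimum of the empty set is $\infty$.
\end{defn}

Both are non-decreasing in $r$, and $\Mwgt_r\le\Twgt_r\le\secat$. For spaces of finite type one has
\[
\wgt=\Mwgt_0,\qquad \Mwgt=\Mwgt_1,\qquad \Swgt\le\Mwgt_2 .
\]
More generally, if $k\ge\Mwgt_r(q;\F_p)$ then $q(k)^*$ has a retraction respecting all stable operations of order at most $r$ (Proposition \ref{prop:compare}).

Our first theorem concerns all orders together. A compact Lie group is \emph{$p$-toral} if it is an extension of a finite $p$-group by a torus.

\begin{thm}\label{thm:borel}
Let $G$ be a compact Lie group, let $F$ be a non-empty finite $G$-CW complex, and let $q:EG\times_GF\to BG$ be the Borel fibration.
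\begin{enumerate}[\rm(a)]
\item If every elementary abelian $p$-subgroup of $G$ has a fixed point in $F$, then $\Twgt_r(q;\F_p)$ is finite for all $r$. Otherwise it is infinite for all $r$.
\item If every $p$-toral subgroup of $G$ has a fixed point in $F$, then $\Twgt_r(q;\F_p)=0$ for all $r$. Otherwise $\Twgt_r(q;\F_p)\to\infty$ as $r\to\infty$.
\item $\secat(q)$ is finite if and only if $\Twgt_r(q;\F_p)=0$ for all $r$ and all $p$.
\end{enumerate}
For a closed subgroup $K\le G$, the fibration $BK\to BG$ has finite sectional category if and only if $\chi(G/K)=1$.
\end{thm}

The main results of the paper give the gain from each order. We begin with the twistor bundles, where Grant's values $0,1,2$ continue indefinitely.

\begin{thm}\label{thm:twistor}
For every $r\ge0$, the twistor bundle $q:\C P^{2n+1}\to\Ha P^n$ satisfies
\[
\Mwgt_r(q;\F_2)=\Twgt_r(q;\F_2)=r
\]
for $n=\infty$ and for all sufficiently large finite $n$. Moreover, there is a linear $S^2$-bundle $q'$ over a closed manifold with
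\[
\secat(q')=r\qquad\text{and}\qquad\Twgt_s(q';\F_2)=s\quad\text{for }0\le s\le r.
\]
\end{thm}

The case $n=\infty$ is the fibration $BT\to BG$ for $G=Sp(1)$. At the prime $2$ we can compute the twisted weights for all $G$, and at odd primes we determine their order of growth.

\begin{thm}\label{thm:torus}
Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$, and let $q:BT\to BG$ be the fibration with fibre $G/T$.
\begin{enumerate}[\rm(a)]
\item If $p$ does not divide $|W|$, then $\Twgt_r(q;\F_p)=0$ for all $r$.
\item If $H_*(G;\Z)$ has $p$-torsion, then $\Twgt_r(q;\F_p)=\infty$ for all $r$.
\item In the remaining cases there is an integer $d\ge1$ such that
\[
\lfloor r/d\rfloor\le\Twgt_r(q;\F_p)\le r\qquad\text{for all }r.
\]
If $p=2$, then $\Twgt_r(q;\F_2)=r$ for all $r$.
\end{enumerate}
\end{thm}

For $G=U(n)$ with $n\ge2$, this concerns the number of open sets needed to split the universal vector bundle into line bundles. Ordinary cohomology gives no obstruction, by the splitting principle. Twisted operations of order $r$ show that $r$ open sets do not suffice, and those of lower order do not show it. By contrast, Theorem \ref{thm:borel} says that finitely many open sets suffice to reduce the structure group to the monomial matrices.

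Finally we turn to Lusternik--Schnirelmann category. The weights of a space are those of its based path fibration. Let $Q_n\subset Sp(n)$ be the quaternionic quasi-projective space.

\begin{thm}\label{thm:cat}
For every $r\ge0$ we have
\[
\Mwgt_r(Q_n;\F_2)=\Twgt_r(Q_n;\F_2)=r+1
\]
for $n=\infty$ and for all sufficiently large finite $n$.
\end{thm}

Theorem \ref{thm:borel} is assembled from known results. Part (a) is a form of Quillen's theorem \cite{Quillen}, in the spirit of Mathew--Naumann--Noel \cite{MNN}. The use of the Segal conjecture in (b) follows Bartsch's work on Borsuk--Ulam theorems \cite{Bartsch}. The finiteness in (c) comes from the acyclic $G$-complexes of Jackowski--McClure--Oliver \cite{JMO}.

The Segal conjecture shows that the obstructions in Theorems \ref{thm:twistor} and \ref{thm:torus} are nonzero, but it does not say which operations detect them. The new ingredient is a vanishing line of slope $1/3$ in the Adams spectral sequence for maps out of $\Ha P^\infty$, which we deduce from a theorem of Lannes and Zarati \cite{LZ}. The groups vanish \emph{below} this line and the obstructions lie on it, so no differential can hit them. We do not determine the exact weights in Theorem \ref{thm:torus}(c) at odd primes, nor how large $n$ must be in Theorems \ref{thm:twistor} and \ref{thm:cat}.

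\section{Higher order cohomology operations}\label{sec:ops}

Let $\Sph$ be the sphere spectrum and $H$ the mod $p$ Eilenberg--MacLane spectrum. Let $J$ be the fibre of the unit $\Sph\to H$, write $J^s$ for its $s$-fold smash power, and let $L_r$ be the cofibre of $J^{r+1}\to\Sph$. Then $L_0=H$, and $L_r$ is built by extensions from the $r+1$ $H$-modules $H\wedge J^s$ with $0\le s\le r$. Its homotopy groups are finite. We usually omit $\Sigma^\infty$ from the notation.

For a parametrized spectrum $X$ over $B$, let $\Gamma(B;X)$ be the group of homotopy classes of sections. Over $BG$, a parametrized spectrum is a spectrum with a $G$-action, and $\Gamma(BG;X)=\pi_0X^{hG}$. For $x\in\Gamma(B;X)$ put
\[
\fil x=\sup\{s\mid x\text{ lifts to }\Gamma(B;J^s\wedge X)\}.
\]
Thus $\fil x>r$ if and only if $x$ maps to zero in $\Gamma(B;L_r\wedge X)$. When $X$ is constant this is the usual Adams filtration of a stable map $B_+\to X$. Filtration does not decrease under pullback or under maps of parametrized spectra. It is superadditive under smash products and compositions.

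\begin{lem}\label{lem:null}
If a spectrum $Y$ is built by extensions from $m$ $H$-modules, then $J^m\wedge Y\to Y$ is null.
\end{lem}

\begin{proof}
If $Y$ is an $H$-module then $Y\to H\wedge Y$ has a retraction, which gives the case $m=1$. In general, take a cofibre sequence $Y'\to Y\to M$ with $M$ an $H$-module and $Y'$ built from $m-1$ of them. The map $J\wedge Y\to Y$ lifts to $Y'$, and we apply induction.
\end{proof}

\begin{lem}\label{lem:limit}
Suppose that $B$ has finite skeleta and that the fibres of $X$ are bounded below and of finite type. Let $x\in\Gamma(B;X)$.
\begin{enumerate}[\rm(a)]
\item If $\fil x\le r$, then the same holds on every sufficiently large skeleton of $B$.
\item $\fil x=\infty$ if and only if $x$ maps to zero in $\Gamma(B;X^\wedge_p)$, where $X^\wedge_p$ is the fibrewise $p$-completion.
\end{enumerate}
\end{lem}

\begin{proof}
The spectrum of sections of $L_r\wedge X$ over any skeleton has finite homotopy groups. So there are no $\lim^1$ terms when we pass to the limit over skeleta, or over skeleta and $r$ together. Both claims follow, since $X^\wedge_p=\holim_rL_r\wedge X$ by \cite{Bousfield}.
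\end{proof}

For a space $F$, let $\widetilde F$ be its unreduced suspension, the cofibre of $F_+\to S^0$. Applying this to the fibres of $q:E\to B$ gives a parametrized spectrum $\widetilde E$, and the maps $S^0\to\widetilde F$ define the \emph{Euler class} $e(q)\in\Gamma(B;\widetilde E)$. Since unreduced suspension takes joins to smash products,
\[
e(q(k))=e(q)^{k+1}.
\]
Hence $\Twgt_r(q;\F_p)\ge k$ if and only if $\fil e(q)^k\le r$. For a representation $U$ of $G$, we write $e(U)\in\pi_0(S^U)^{hG}$ for the Euler class of the associated sphere bundle over $BG$.

A section of $q$ makes $e(q)$ zero. Taking the homotopy colimit over $B$ turns $e(q)$ into $c(q)$, so $\fil c(q)\ge\fil e(q)$. Together with superadditivity, this gives
\begin{equation}\label{eq:basic}
\Mwgt_r\le\Twgt_r\le\secat,\qquad \Twgt_r+1\le(r+1)(\Twgt_0+1).
\end{equation}

\begin{lem}\label{lem:LH}
Suppose that the fibre $F$ of $q$ is a non-empty finite complex and that $H^*(E;\F_p)\to H^*(F;\F_p)$ is onto. Then $\fil e(q)\ge1$, and so $\Twgt_r(q;\F_p)\le r$.
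\end{lem}

\begin{proof}
Choose classes $1=u_0,u_1,\dots,u_m$ on $E$ which restrict to a basis of $H^*(F;\F_p)$. They define a fibrewise equivalence $H\wedge E_+\to\prod_i\Sigma^{|u_i|}H$ whose first component is the augmentation. So the augmentation has a fibrewise section, and $H\to H\wedge\widetilde E$ is null. The last claim follows from (\ref{eq:basic}).
\end{proof}

We now explain the relation with cohomology operations. Let $K$ be a finite product of suspensions of $H$, so that a map $E_+\to K$ is a tuple of cohomology classes. By a \emph{relation of order $r$} we mean a map $\psi:K\to Y$, where $Y$ is built by extensions from $r$ $H$-modules. A tuple $x$ \emph{satisfies} it if $\psi x=0$.

For $\theta\in\A$, the equation $y=\theta(x)$ is a relation of order one. A stable secondary operation $\Phi$ is given by a map $\phi:P\to K'$, where $\pi:P\to K_0$ is the fibre of a primary operation $\theta:K_0\to K_1$. Let $\psi:K_0\times K'\to Y$ be the cofibre of $(\pi,\phi)$. Then $Y$ is built from $K'$ and $K_1$, and $(x,y)$ satisfies $\psi$ exactly when $\theta(x)=0$ and $y\in\Phi(x)$. So this is a relation of order two.

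\begin{prop}\label{prop:compare}
If $\fil c(q)>r$, then $q^*:H^*(B;\F_p)\to H^*(E;\F_p)$ has a linear retraction which preserves every relation of order at most $r$. For spaces of finite type the converse holds when $r=0$ or $1$. For such spaces, therefore, $\wgt=\Mwgt_0$, $\Mwgt=\Mwgt_1$ and $\Swgt\le\Mwgt_2$.
\end{prop}

\begin{proof}
By hypothesis, the unit $B_+\to L_r\wedge B_+$ lifts to a map $\sigma:B_+\to L_r\wedge E_+$. For $x:E_+\to K$, let $\bar x:H\wedge E_+\to K$ be its $H$-linear extension, and let $\rho(x)$ be the composite
\[
B_+\xrightarrow{\ \sigma\ }L_r\wedge E_+\longrightarrow H\wedge E_+\xrightarrow{\ \bar x\ }K.
\]
This is a linear retraction of $q^*$, applied to each component of $x$. If $\psi x=0$, then $\psi\bar x$ factors through $\Sigma J\wedge E_+$. The map $L_r\wedge E_+\to\Sigma J\wedge E_+$ factors through $\Sigma J^{r+1}\wedge E_+$, and so has filtration at least $r$. Lemma \ref{lem:null} now gives $\psi\rho(x)=0$.

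Conversely, $\fil c(q)\ge1$ if and only if $c(q)^*=0$, that is, $q^*$ is injective. In that case $\fil c(q)\ge2$ if and only if the extension of $\A$-modules
\[
0\to H^*(B;\F_p)\to H^*(E;\F_p)\to\widetilde H^{*+1}(C_q;\F_p)\to0
\]
splits, because no Adams differential $d_i$ with $i\ge2$ hits filtration one.
\end{proof}

\begin{rem}
Let $B$ be finite and let the fibre be of finite type. By Lemma \ref{lem:limit}(b), the supremum of $\Twgt_r(q;\F_p)$ over all $r$ and $p$ is the least $k$ with $e(q(k))=0$. If the fibre of this $q(k)$ is $m$-connected and $\dim B\le2m+1$, then $q(k)$ has a section \cite{KW}. So in this range the twisted weights compute $\secat(q)$.
\end{rem}

\section{Proof of Theorem \ref{thm:borel}}

We use two standard ways of constructing equivariant maps.

\begin{lem}\label{lem:maps}
\begin{enumerate}[\rm(a)]
\item Let $X$ be a $G$-CW complex with cells $G/K\times D^i$, where $i\le m$ and $F^K\neq\emptyset$. Then there is a $G$-map from $X$ to the join of $m+1$ copies of $F$.
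\item Let a finite group $P$ act without fixed points on a compact Hausdorff space $X$. Then there is a $P$-map $X\to S(U)$ for some complex representation $U$ with $U^P=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the $K$-fixed set of the join is $(m-1)$-connected, so the map can be built cell by cell. In (b), choose functions $f_1,\dots,f_m$ on $X$ such that on each orbit some $f_i$ is non-constant. Sending $x$ to the functions $g\mapsto f_i(g^{-1}x)$ gives a nowhere zero $P$-map $X\to(\C[P]/\C)^m$.
\end{proof}

Let $Z$ be cyclic of order $p$. The Segal conjecture for $Z$, proved by Lin and Gunawardena \cite{Lin,AGM}, states that the map $\Sph\to\Sph^{tZ}$ to the Tate construction is a $p$-completion. The following consequence is well known.

\begin{lem}\label{lem:segal}
Let $P$ be a finite $p$-group and $U$ a representation with $U^P=0$. Then $\fil e(U)<\infty$.
\end{lem}

\begin{proof}
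Complete all spheres at $p$. By Lemma \ref{lem:limit}(b) we must show that $e(U)\ne0$ in $\pi_0(S^U)^{hP}$. This is clear if $P$ is trivial. Otherwise let $Z\le P$ be central of order $p$, and consider the $P/Z$-equivariant maps
\[
(S^U)^{hZ}\longrightarrow(S^U)^{tZ}\xleftarrow{\ \simeq\ }(S^{U^Z})^{tZ}\xleftarrow{\ \simeq\ }S^{U^Z}.
\]
The middle map is an equivalence because $S^U/S^{U^Z}$ is a finite complex of free $Z$-cells. The last is an equivalence by the Segal conjecture. On homotopy fixed points for $P/Z$, these maps take $e(U)$ to $e(U^Z)$, which is nonzero by induction.
\end{proof}

Let $T$ be a maximal torus of $G$, let $N$ be its normalizer, and put $W=N/T$ and $R=\Z[1/|W|]$. The space $G/N$ is the quotient of the flag manifold of the identity component by its Weyl group. The homology of that flag manifold is torsion-free, and rationally it is the regular representation. Hence $G/N$ is $R$-acyclic. If $N_p\le N$ is the preimage of a Sylow $p$-subgroup of $W$, then $N_p$ is $p$-toral and $\chi(G/N_p)$ is prime to $p$.

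\begin{proof}[Proof of Theorem \ref{thm:borel}]
(a) Embed $G$ in $U(n)$, and let $D\le U(n)$ consist of the diagonal matrices of order dividing $p$. The map $H^*(BD;\F_p)\to H^*(U(n)/D;\F_p)$ is onto \cite{Quillen}, so Lemma \ref{lem:LH} applies to the Borel fibration of the compact $G$-manifold $U(n)/D$. Its isotropy groups are elementary abelian. If all such subgroups have fixed points in $F$, then Lemma \ref{lem:maps}(a) gives $\fil e(q)^{m+1}\ge1$ for some $m$. All the weights are then finite by (\ref{eq:basic}).

If an elementary abelian $p$-subgroup $P$ has no fixed point, choose a $P$-map $F\to S(U)$ as in Lemma \ref{lem:maps}(b). Then
\begin{equation}\label{eq:restrict}
\fil e(q)^k\le\fil e(U)^k\qquad\text{for all }k.
\end{equation}
As $U$ is a sum of non-trivial characters, its Euler class in $H^*(BP;\F_p)$ is not nilpotent. So the right side is $0$, and all the weights are infinite.

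(b) Suppose that $N_p$ has a fixed point, so that there is a $G$-map $G/N_p\to F$. The Becker--Gottlieb transfer of $G/N_p$ then gives a fibrewise stable map $\Sph\to E_+$ over $BG$ whose composite with the augmentation has degree $\chi(G/N_p)$ on the fibres. This composite becomes an equivalence after smashing with $L_r$. Hence $\fil e(q)=\infty$.

Suppose instead that some $p$-toral subgroup has no fixed point. It contains an increasing sequence of finite $p$-subgroups with dense union. Since $F$ is compact, one of these has no fixed point. Then (\ref{eq:restrict}) holds again, and Lemma \ref{lem:segal} applied to $kU$ shows that $\fil e(q)^k$ is finite for every $k$.

(c) If $\secat(q)$ is finite then the weights are bounded, so they vanish by (b). Conversely, if they vanish then every $p$-toral subgroup has a fixed point, for every $p$. By \cite[Theorem 2.14]{JMO}, for each $p$ there is a finite-dimensional $\F_p$-acyclic $G$-CW complex $X_p$ with $p$-toral isotropy groups.

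We also need an $R$-acyclic one. Take a finite connected graph with a free $W$-action. Its first homology over $R$ is a projective $R[W]$-module, and it becomes free once we attach countably many free orbits of loops. Killing a basis by free orbits of $2$-cells gives an $R$-acyclic free $W$-complex $Y$ of dimension $2$. Then $X_0=G\times_NY$ has cells $G/T\times D^i$ with $i\le2$. It is $R$-acyclic, since it fibres over $G/N$ with fibre $Y$.

Let $X$ be the join of two copies of $X_0$ and of the $X_p$ for $p$ dividing $|W|$. It is simply connected and acyclic over every prime field, hence weakly contractible. So there is a $G$-map $EG\to X$. By Lemma \ref{lem:maps}(a), applied to each factor, $X$ maps equivariantly to a finite join of copies of $F$. The composite is a section of some $q(k)$.

Finally, let $F=G/K$. For $p$-toral $P$ we have $\chi(F^P)\equiv\chi(F)$ modulo $p$, so $\chi(F)=1$ implies that $P$ has a fixed point. Conversely, if $K$ contains a conjugate of each $N_p$, then $\chi(G/K)$ divides each $\chi(G/N_p)$. As compact homogeneous spaces have non-negative Euler characteristic, $\chi(G/K)=1$.
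\end{proof}

\section{Proof of Theorem \ref{thm:twistor}}\label{sec:twistor}

In this section $p=2$, cohomology has coefficients in $\F_2$, and $B=\Ha P^\infty=BSp(1)$. Let $V$ denote both the adjoint representation of $Sp(1)$ and the associated $3$-plane bundle over $B$. Its sphere bundle is the twistor bundle $q:\C P^\infty\to B$. So $q(k-1)$ is the sphere bundle of $kV$, and $c(q(k-1))$ is the zero section
\[
z_k:B_+\longrightarrow B^{kV}
\]
of the Thom space. Since $H^i(B)=0$ for $1\le i\le3$, the Stiefel--Whitney classes of $V$ vanish. Hence $\widetilde H^*(B^{kV})\cong\Sigma^{3k}H^*(B)$ as $\A$-modules.

We shall show that $z_k$ has filtration exactly $k$. The later applications need the following more general statement.

\begin{prop}\label{prop:key}
Let $k\ge1$, and let $f:B^{kV}\to Y$ be a map to a based CW complex of finite type. Suppose that $\widetilde H^*(Y)\cong\Sigma^{3k}M$ for an unstable $\A$-module $M$, and that $f^*\neq0$ in reduced cohomology. Then the stable map $fz_k$ has Adams filtration exactly $k$.
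\end{prop}

Let $x\in H^1(\R P^\infty)$ be the generator, and consider the $\A$-modules
\[
P_0=\F_2[x],\qquad P_1=\F_2[x^2]\cong H^*(\C P^\infty),\qquad P_2=\F_2[x^4]\cong H^*(B).
\]
The total squares $Sq(x)=x+x^2$ and $Sq(x^2)=x^2+x^4$, together with the Cartan formula, give exact sequences of $\A$-modules
\begin{equation}\label{eq:ses}
0\to P_1\to P_0\to\Sigma P_1\to0,\qquad 0\to P_2\to P_1\to\Sigma^2P_2\to0.
\end{equation}
Fix an unstable module $M$ and write
\[
X^{s,j}_i=\Ext^s_\A(\Sigma^{j-s}M,P_i),
\]
where $\Ext$ is formed with maps of degree zero, and is zero for $s<0$. From (\ref{eq:ses}) we obtain exact sequences
\begin{gather}
X^{s-1,j-2}_1\longrightarrow X^{s,j}_1\longrightarrow X^{s,j}_0,\label{eq:les1}\\
X^{s-1,j-1}_1\longrightarrow X^{s-1,j-3}_2\xrightarrow{\ \delta\ }X^{s,j}_2\longrightarrow X^{s,j}_1.\label{eq:les2}
\end{gather}
The map $\delta$ is Yoneda multiplication by the class $\varepsilon\in\Ext^1_\A(\Sigma^2P_2,P_2)$ of the second sequence in (\ref{eq:ses}).

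\begin{lem}\label{lem:line}
We have $X^{s,j}_2=0$ for $j>3s$. For $s\ge1$, the map $\delta:X_2^{s-1,3s-3}\to X_2^{s,3s}$ is injective.
\end{lem}

\begin{proof}
We start from the theorem of Lannes and Zarati \cite{LZ} that
\begin{equation}\label{eq:LZ}
X_0^{s,j}=0\qquad\text{for }j>0.
\end{equation}
Let us recall how this follows from their main calculation. Let $D_s$ be the $s$-th left derived functor of destabilization. They prove that
\[
D_s(\Sigma^{1-s}M')\cong\Sigma R_sM'
\]
for every unstable module $M'$, where $R_sM'$ is again unstable; see also \cite{Powell}. Since $P_0$ is injective among unstable modules \cite{Carlsson}, taking $M'=\Sigma^{j-1}M$ gives
\[
X_0^{s,j}\cong\Hom_\A(D_s(\Sigma^{j-s}M),P_0)\cong\Hom_\A(\Sigma R_sM',P_0).
\]
This group is zero, because $u\mapsto Sq^{|u|}u$ vanishes on the suspension of an unstable module and is injective on $P_0$.

From (\ref{eq:LZ}) and (\ref{eq:les1}), induction on $s$ gives $X_1^{s,j}=0$ for $j>2s$. A second induction, using (\ref{eq:les2}), gives $X_2^{s,j}=0$ for $j>3s$. Finally, the kernel of $\delta$ on $X_2^{s-1,3s-3}$ is the image of $X_1^{s-1,3s-1}$, which vanishes since $3s-1>2(s-1)$.
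\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The Adams spectral sequence for stable maps from $B_+$ to $Y$ has
\[
E_2^{s,t}=\Ext_\A^s(\Sigma^{3k}M,\Sigma^tP_2)=X_2^{s,\,3k-(t-s)}.
\]
The map $z_k$ is the composite of the inclusions $B^{iV}\to B^{(i+1)V}$ for $0\le i<k$. Each of these lies in a cofibre sequence
\[
(\C P^\infty)^{iq^*V}\longrightarrow B^{iV}\longrightarrow B^{(i+1)V}.
\]
As $V$ has trivial Stiefel--Whitney classes, the first map induces the $3i$-fold suspension of the inclusion $P_2\to P_1$ in cohomology. So the second map has filtration at least one, and is represented by a suspension of $\varepsilon$.

Composition corresponds to the Yoneda product \cite{Moss}. Therefore $fz_k$ has filtration at least $k$, and is represented by
\[
\delta^k(f^*)\in X_2^{k,3k}=E_2^{k,k},
\]
where we regard $f^*$ as a nonzero element of $\Hom_\A(M,P_2)=X_2^{0,0}$. This class is nonzero by the second part of Lemma \ref{lem:line}.

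If $fz_k$ had filtration greater than $k$, this class would be hit by a differential. The source would be a subquotient of $E_2^{s,s+1}=X_2^{s,3k-1}$ for some $s\le k-2$. These groups vanish by the first part of Lemma \ref{lem:line}, since $3k-1>3s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twistor}]
Lemma \ref{lem:LH} applies to the twistor bundle and to all its pullbacks. So for these $\fil e\ge1$ and $\Mwgt_r\le\Twgt_r\le r$. For $r\ge1$, Proposition \ref{prop:key} with $f$ the identity gives $\fil z_r=r$. Hence $\Mwgt_r(q;\F_2)\ge r$ when $n=\infty$.

By Lemma \ref{lem:limit}(a), the restriction of $z_r$ to $\Ha P^n$ has filtration $r$ for all large $n$. It factors through the zero section of $rV$ over $\Ha P^n$, which therefore has filtration at most $r$. This proves the first statement.

Fix such an $n$, and now let $q$ be the twistor bundle over $\Ha P^n$. Let $B'\to\Ha P^n$ be the sphere bundle of $(r+1)V$, and let $q'$ be the pullback of $q$ to the closed manifold $B'$. The fibration $q'(r)$ has a tautological section, so $\secat(q')\le r$.

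The class $e(q)^r$ defines an essential map $u:\Sph\to L_r\wedge S^{rV}$ of parametrized spectra over $\Ha P^n$. Suppose that its pullback to $B'$ were null. By the fibrewise cofibre sequence $B'_+\to\Sph\to S^{(r+1)V}$, the map $u$ would factor through $e(q)^{r+1}$, and so would have filtration at least $r+1$. But $J^{r+1}\wedge L_r\to L_r$ is null by Lemma \ref{lem:null}, so $u$ would be null.

Thus $\fil e(q')^r\le r$. Since $\fil e(q')\ge1$, superadditivity gives $\fil e(q')^s=s$ for all $s\le r$. Hence $\Twgt_s(q';\F_2)=s$ for $s\le r$, and $\secat(q')=r$.
\end{proof}

\begin{rem}
For $r=2$ one may take $n=2$ in the first statement of Theorem \ref{thm:twistor}. This follows from Grant's computation \cite{Grant} and Proposition \ref{prop:compare}.
\end{rem}

\section{Proof of Theorem \ref{thm:torus}}

We use two theorems of Borel \cite{Borel}. If $H_*(G;\Z)$ has $p$-torsion, then $G$ has an elementary abelian $p$-subgroup which lies in no maximal torus. If it has none, then $H^*(BT;\F_p)\to H^*(G/T;\F_p)$ is onto. The first gives (b), by Theorem \ref{thm:borel}(a). The second gives the upper bound in (c), by Lemma \ref{lem:LH}. If $p$ does not divide $\chi(G/T)=|W|$, then every $p$-toral subgroup has a fixed point in $G/T$, and Theorem \ref{thm:borel}(b) gives (a).

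It remains to prove the lower bounds in (c). At the prime $2$ we use the subgroup attached to a long root, as in Wolf's construction of twistor spaces \cite{Wolf}.

\begin{lem}\label{lem:two}
If $G$ is non-abelian and $p=2$, then $\fil e(q)^k\le k$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $\alpha$ be a long root of a simple factor of $G$, and let $Sp(1)\to G$ be the corresponding homomorphism. Every root $\beta\ne\pm\alpha$ has $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$. So, as a representation of $Sp(1)$, the Lie algebra of $G$ is
\[
\mathfrak g\cong V\oplus\Ha^m\oplus\R^l,
\]
with $\Ha$ the standard representation and $\R$ the trivial one.

Identify $G/T$ with the adjoint orbit of a regular element of $\mathfrak g$. An element of the summand $\R^l$ has a non-abelian centralizer, so it is not regular. Projection therefore gives an $Sp(1)$-map $G/T\to S(V\oplus\Ha^m)$. After pulling back to $B=BSp(1)$, we see that $\fil e(q)^k$ is at most the filtration of the zero section
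\[
B_+\xrightarrow{\ z_k\ }B^{kV}\xrightarrow{\ f\ }B^{kV\oplus\Ha^{km}}.
\]
The reduced cohomology of the target is $\Sigma^{3k}M$, where $M=x^{4km}P_2$, and $f^*$ is given by the inclusion $M\subset P_2$. By Proposition \ref{prop:key}, this filtration is $k$.
\end{proof}

At odd primes we replace $Sp(1)$ by a finite group, and we use the algebraic form of the Segal conjecture. In the next two lemmas all spectra are completed at $p$. Let $Z$ be cyclic of order $p$, acting trivially on $J^s$, and define $C_s$ by the cofibre sequence
\begin{equation}\label{eq:C}
J^s\longrightarrow(J^s)^{tZ}\longrightarrow C_s .
\end{equation}

\begin{lem}\label{lem:ghost}
The maps $C_{s+1}\to C_s$ are zero on homotopy groups.
\end{lem}

\begin{proof}
Consider the homotopy spectral sequences of the three towers in (\ref{eq:C}). The first map induces the injection $\pi_*(H\wedge J^s)\to\pi_*(H\wedge J^s)^{tZ}$ of $E_1$-terms. On $E_2$-terms it induces the map
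\[
\Ext_\A^{*,*}(\F_p,\F_p)\longrightarrow\Ext_\A^{*,*}(\Sigma\widehat H^*(Z;\F_p),\F_p)
\]
given by the residue. This is an isomorphism by \cite{AGM}; see \cite{LNR} for the spectral sequence of the Tate construction. So the tower $C_s$ has $E_2=0$.

Let $I_s$ be the image of $\pi_*C_{s+1}\to\pi_*C_s$. An element of $\pi_*C_{s+1}$ gives a $d_1$-cycle, which is a $d_1$-boundary. We may therefore change it, without changing its image in $\pi_*C_s$, so that it lifts to $\pi_*C_{s+2}$. Thus each map $I_{s+1}\to I_s$ is onto, and every element of $I_s$ comes from $\pi_*\holim_sC_s$.

Now $\holim_sJ^s=0$ after $p$-completion, and the Tate construction commutes with limits of uniformly bounded below towers. Hence $\holim_sC_s=0$, and $I_s=0$.
\end{proof}

\begin{lem}\label{lem:odd}
Let $P$ be a finite $p$-group with a central subgroup $Z$ of order $p$ such that $A=P/Z$ is elementary abelian. Let $U$ be a complex representation of $A$ of real dimension $d$ with $U^A=0$. Then $\fil e(U)^k\le kd$ over $BP$.
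\end{lem}

\begin{proof}
By superadditivity it suffices to prove the bound $kd+1$ for all $k$. The central extension makes (\ref{eq:C}) a sequence of spectra with $A$-action, the action on $J^s$ being trivial. We have natural maps
\[
(J^s\wedge S^{kU})^{hP}\longrightarrow\big((J^s)^{tZ}\wedge S^{kU}\big)^{hA}.
\]
For $s=0$ the target is $(S^{kU})^{hA}$, and the Euler class over $BP$ maps to the Euler class over $BA$.

Suppose that $\fil e(U)^k\ge s=kd+2$ over $BP$. Then the Euler class over $BA$ lifts to a section $y$ of $(J^s)^{tZ}\wedge S^{kU}$. A fibrewise map which is zero on the homotopy groups of the fibres takes a section vanishing on the $(i-1)$-skeleton to one vanishing on the $i$-skeleton. By Lemma \ref{lem:ghost}, $C_s\to C_1$ is a composite of $kd+1$ such maps. So the image of $y$ in $C_1\wedge S^{kU}$ vanishes on the $kd$-skeleton of $BA$.

On that skeleton the Euler class therefore lifts to $J\wedge S^{kU}$. This says that the Euler class of $kU$ in $H^{kd}(BA;\F_p)$ is zero, which is false.
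\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:torus}]
For $p=2$, Lemma \ref{lem:two} gives $\Twgt_r(q;\F_2)\ge r$.

Let $p$ be an odd prime dividing $|W|$, and let $G'$ be the universal cover of the commutator subgroup of $G$. It has the same flag manifold as $G$, and it contains $SU(p)$. Indeed, the list of orders of Weyl groups shows that the Dynkin diagram contains $A_{p-1}$, unless $p=3$ and there is a factor $G_2$, which contains $SU(3)$.

Let $P\le SU(p)$ be the extraspecial group of order $p^3$ and exponent $p$, with centre $Z$. Its isotropy groups on $G/T$ lie in tori of $G'$, so they are abelian. Each of them generates a proper subgroup of $P$ together with $Z$. Thus $P/Z$ acts on $(G/T)/Z$ without fixed points. Lemma \ref{lem:maps}(b) gives a $P$-map $G/T\to S(U)$ with $U$ as in Lemma \ref{lem:odd}. Hence $\fil e(q)^k\le kd$ for all $k$, and $\Twgt_r(q;\F_p)\ge\lfloor r/d\rfloor$.
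\end{proof}

\section{Proof of Theorem \ref{thm:cat}}

We return to the notation of Section \ref{sec:twistor}. The space $Q_n$ is the Thom space of $V$ over $\Ha P^{n-1}$, so $Q_\infty=B^V$. Let $q:E\to Q_n$ now be the based path fibration.

\begin{lem}\label{lem:catupper}
For all $n\le\infty$ we have $\Twgt_r(Q_n;\F_2)\le r+1$.
\end{lem}

\begin{proof}
The positive-dimensional cells of $Q_n$ have dimensions $3,7,11,\dots$. The generators of its Adams--Hilton model \cite{AH} therefore have even degrees, and the differential is zero. So $H_*(\Omega Q_n)$ is a tensor algebra, and its augmentation ideal is a free module.

Parametrized $H$-modules over $Q_n$ are the same as modules over $H\wedge(\Omega Q_n)_+$. The homotopy of the module $H\wedge\widetilde E$ is the suspension of the augmentation ideal, so this module is a wedge of suspensions of free modules. The map $1\wedge e(q):\widetilde E\to\widetilde E\wedge\widetilde E$ is null on each fibre. By freeness, it becomes null as a parametrized map after smashing with $H$. It therefore lifts to $J\wedge\widetilde E\wedge\widetilde E$. Iterating gives $\fil e(q)^{k+1}\ge k$, and we take $k=r+1$.
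\end{proof}

\begin{lem}\label{lem:catlower}
For $n=\infty$ and for all large finite $n$, we have $\Mwgt_r(Q_n;\F_2)\ge r+1$.
\end{lem}

\begin{proof}
The Ganea space $E(r)$ has category at most $r$ \cite{CLOT}. So the reduced diagonal $\Delta:Q_n\to Q_n^{\wedge(r+1)}$ is null on $E(r)$, and factors through the mapping cone of $q(r)$. It suffices to show that $\Delta$ has Adams filtration at most $r$.

For $n=\infty$ we have $\Delta z_1=fz_{r+1}$, where $f:B^{(r+1)V}\to(B^V)^{\wedge(r+1)}$ is induced by the diagonal of $B$. The reduced cohomology of the target is $\Sigma^{3(r+1)}P_2^{\otimes(r+1)}$, and $f^*$ preserves the Thom class. By Proposition \ref{prop:key}, $\Delta z_1$ has filtration $r+1$. As $z_1$ has filtration at least one, $\Delta$ has filtration at most $r$.

By Lemma \ref{lem:limit}(a), the restriction of $\Delta z_1$ to $\Ha P^{n-1}$ also has filtration $r+1$ for all large $n$. It factors through the zero section and the reduced diagonal of $Q_n$, so the same argument applies.
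\end{proof}

Theorem \ref{thm:cat} follows from Lemmas \ref{lem:catupper} and \ref{lem:catlower} and from (\ref{eq:basic}). \qed

\begin{thebibliography}{99}

\bibitem{AGM} J.\ F.\ Adams, J.\ H.\ Gunawardena, H.\ Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology {\bf 24} (1985), 435--460.

\bibitem{AH} J.\ F.\ Adams, P.\ J.\ Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. {\bf 30} (1956), 305--330.

\bibitem{Bartsch} T.\ Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology {\bf 31} (1992), 533--543.

\bibitem{Borel} A.\ Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. (2) {\bf 13} (1961), 216--240.

\bibitem{Bousfield} A.\ K.\ Bousfield, \emph{The localization of spectra with respect to homology}, Topology {\bf 18} (1979), 257--281.

\bibitem{Carlsson} G.\ Carlsson, \emph{G.\ B.\ Segal's Burnside ring conjecture for $(\Z/2)^k$}, Topology {\bf 22} (1983), 83--103.

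\bibitem{CLOT} O.\ Cornea, G.\ Lupton, J.\ Oprea, D.\ Tanr\'e, \emph{Lusternik--Schnirelmann category}, Mathematical Surveys and Monographs, 103, AMS, Providence, RI, 2003.

\bibitem{CJ} M.\ Crabb, I.\ James, \emph{Fibrewise homotopy theory}, Springer, London, 1998.

\bibitem{FG08} M.\ Farber, M.\ Grant, \emph{Robot motion planning, weights of cohomology classes, and cohomology operations}, Proc. Amer. Math. Soc. {\bf 136} (2008), 3339--3349.

\bibitem{Grant} M.\ Grant, \emph{Secondary cohomology operations and sectional category}, arXiv:2512.19461.

\bibitem{IwaseKono} N.\ Iwase, A.\ Kono, \emph{Lusternik--Schnirelmann category of $\operatorname{Spin}(9)$}, Trans. Amer. Math. Soc. {\bf 359} (2007), 1517--1526.

\bibitem{JMO} S.\ Jackowski, J.\ McClure, B.\ Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I}, Ann. of Math. (2) {\bf 135} (1992), 183--226.

\bibitem{KW} J.\ R.\ Klein, E.\ B.\ Williams, \emph{Homotopical intersection theory, I}, Geom. Topol. {\bf 11} (2007), 939--977.

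\bibitem{LZ} J.\ Lannes, S.\ Zarati, \emph{Sur les foncteurs d\'eriv\'es de la d\'estabilisation}, Math. Z. {\bf 194} (1987), 25--59.

\bibitem{Lin} W.\ H.\ Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. {\bf 87} (1980), 449--458.

\bibitem{LNR} S.\ Lun{\o}e-Nielsen, J.\ Rognes, \emph{The topological Singer construction}, Doc. Math. {\bf 17} (2012), 861--909.

\bibitem{MNN} A.\ Mathew, N.\ Naumann, J.\ Noel, \emph{Derived induction and restriction theory}, Geom. Topol. {\bf 23} (2019), 541--636.

\bibitem{Moss} R.\ M.\ F.\ Moss, \emph{On the composition pairing of Adams spectral sequences}, Proc. London Math. Soc. (3) {\bf 18} (1968), 179--192.

\bibitem{Powell} G.\ Powell, \emph{On the derived functors of destabilization and of iterated loop functors}, arXiv:1503.08620.

\bibitem{Quillen} D.\ Quillen, \emph{The spectrum of an equivariant cohomology ring, I}, Ann. of Math. (2) {\bf 94} (1971), 549--572.

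\bibitem{Schwarz} A.\ S.\ Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) {\bf 55} (1966), 49--140.

\bibitem{Wolf} J.\ A.\ Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. {\bf 14} (1965), 1033--1047.

\end{thebibliography}
\end{document}
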